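\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\numberwithin{equation}{section}

\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\newtheorem*{tc}{Theorem C}
\newtheorem*{cc}{Corollary C$_1$}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}

\title[Drift and entropy on compact l.c.K. manifolds]
{Drift and entropy of holomorphic flows on compact locally conformally
K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
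We study arbitrary holomorphic flows on an arbitrary compact locally
conformally K\"ahler (l.c.K.) manifold. The flow may have fixed points
and need not preserve a conformal class. First we show that the averages
of the Lee form over the invariant measures fill a convex polygon. The
extremal averages are realized by invariant positive currents, and the
orbits which fall behind them lie in proper analytic subsets. Next, we
prove that every element of the identity component of the group of
biholomorphisms has zero topological entropy. This extends a theorem of
Gromov from K\"ahler manifolds to all compact l.c.K. manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a compact, connected Hermitian manifold of complex
dimension $n\ge2$, and let $\omega$ be its positive fundamental form. The
metric is \emph{locally conformally K\"ahler} (l.c.K.) when
\[
d\omega=\theta\wedge\omega,\qquad d\theta=0,
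\]
for a real $1$-form $\theta$, the \emph{Lee form}. On the universal cover
$\tilde M$ we fix a function $r$ with $dr=-\theta$. Then
$\Omega=e^r\omega$ is a K\"ahler form on $\tilde M$, and the deck
transformations change $r$ by constants. We refer to \cite{OV} for
background.

Kamishima and Ornea \cite{KO} proved that a non-K\"ahler $M$ carries a
metric with parallel Lee form as soon as it has a complex flow of
holomorphic \emph{conformal} transformations. Their criterion was
extended to holomorphic circle actions by Ornea and Verbitsky \cite{OV1},
and to compact tori by Istrati \cite{Is}. All these results concern
relatively compact groups of transformations. But the group $\Aut(M)$ of
biholomorphisms is usually not compact, as Hopf manifolds already show.
The purpose of this paper is to describe the dynamics of its identity
component $\Aut^0(M)$, with no further assumption on $M$ or on the
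transformations.

By a \emph{holomorphic flow} we mean the action $\{\f_t\}_{t\in\CC}$
generated by a holomorphic vector field $\xi$. It lifts to $\tilde M$ and
commutes with the deck group. Hence
\[
\delta_t=r\circ\f_t-r
\]
is a function on $M$. It is the integral of $-\theta$ along the orbit.

\begin{de}
The \emph{drift} of an invariant probability measure $\mu$ is the
$\RR$-linear form $D_\mu(t)=\int\delta_t\,d\mu$ on $\CC$. The \emph{drift
set} $K(Z)$ of a compact invariant set $Z$ consists of the drifts of the
invariant probability measures carried by $Z$.
\end{de}

The drift is Schwartzman's asymptotic cycle \cite{Sc}, evaluated on the
Lee class. The drift set is a compact convex subset of a plane, and
depends only on the cohomology class of $\theta$. In smooth dynamics,
rotation sets of this kind need not be polygons \cite{Kw}. For a diagonal
flow on a Hopf manifold, $K(M)$ is the convex hull of the suitably
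normalized eigenvalues (see \S3). The first two theorems say that every
holomorphic flow on a compact l.c.K. manifold has such eigenvalues.

\begin{ta}
For every holomorphic flow on a compact l.c.K. manifold $M$ there are
finitely many irreducible invariant analytic subsets $Z_1,\dots,Z_k$ such
that:
\begin{enumerate}
\item every invariant probability measure is carried by
$Z_1\cup\dots\cup Z_k$;
\item each $K(Z_j)$ lies on a closed half-line issuing from $0$.
\end{enumerate}
In particular $K(M)$ is a convex polygon, possibly reduced to a segment
or a point.
\end{ta}

\begin{tb}
Let $D\ne0$ be a vertex of the convex hull of $K(M)\cup\{0\}$. There is a
plurisubharmonic function $u\not\equiv-\infty$ on $\tilde M$ such that
$u-r$ descends to $M$ and
\[
u\circ\f_t=u+D(t)\qquad(t\in\CC).
\]
Moreover, for all $x$ outside a countable union of proper analytic
subsets of $M$,
\[
\lim_{s\to+\infty}\frac{\delta_{st}(x)}{s}=\max_{D'\in K(M)}D'(t)
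\]
for every $t$ at which the right-hand side is positive.
\end{tb}

Thus $\ddb u$ is an invariant closed positive current in the Bott--Chern
class of $\ddb r$. The existence of positive currents in this class,
without reference to a flow, is discussed in \cite{OV2}; see also
\cite{GO}. What matters here is the invariance and the prescribed
character $D$.

In the second half of the paper we turn to entropy. On a compact K\"ahler
manifold, Gromov \cite{Gr} bounded the entropy of a holomorphic map by
its action on cohomology. In particular the elements of $\Aut^0$ have
zero entropy. This fails for general compact complex manifolds, even for
those covered by a K\"ahler manifold (see \S3). Outside K\"ahler geometry,
zero entropy is known for surfaces, by the work of Cantat \cite{Ca} which
uses their classification, and Gromov treated Hopf manifolds by a
separate argument. Our main result is the following.

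\begin{tc}
Let $M$ be a compact l.c.K. manifold. Every element of $\Aut^0(M)$ has
zero topological entropy. In particular, this holds for all holomorphic
flows on $M$.
\end{tc}

\begin{cc}
If $\SL_2(\CC)$ acts holomorphically on a compact l.c.K. manifold, then
no stabilizer is a non-elementary discrete subgroup.
\end{cc}

Compact complex threefolds with such stabilizers do exist: the compact
quotients of $\SL_2(\CC)$, and the equivariant compactifications of
Guillot \cite{Gu}.

Gromov's argument does not apply directly, because volumes of graphs in an
l.c.K. manifold are not cohomological. On $\tilde M$ they are weighted by
exponentials of the drift, and a few fast orbits may dominate the
integral. We show that this cannot happen on the Zariski closure of an
invariant measure. The starting point is the squared length of $\xi$ with
respect to $\Omega$, the function used in \cite{KO} for conformal flows.
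For a general flow we average it in the manner of Patterson's
construction of conformal densities \cite{Pa}. This produces the
functions $u$ of Theorem B. Slow orbits force positive Lelong numbers of
$u$, and Siu's theorem \cite{Siu} confines them to a proper analytic
subset.

Two questions are not settled here. We prove nothing about automorphisms
outside $\Aut^0(M)$, and we do not classify the subsets $Z_j$ of
Theorem A.

\section{The drift of a holomorphic flow}

We fix a holomorphic flow on $M$. Its generator $\xi$ is a field of type
$(1,0)$, so that $\partial_t(F\circ\f_t)=(\xi F)\circ\f_t$ for every
function $F$. The letters $C$ and $c$ denote positive constants. We have
\begin{equation}\label{cocycle}
\delta_{t+t'}=\delta_t+\delta_{t'}\circ\f_t,\qquad
|\delta_t-\delta_{t'}|\le C|t-t'| .
\end{equation}
We identify linear forms on $\CC$ with vectors by means of the Euclidean
product $\langle\ ,\ \rangle$. For a compact invariant set $Z$ put
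\[
H_Z(t)=\max_{D\in K(Z)}D(t),\qquad
\hat K(Z)=\text{convex hull of }K(Z)\cup\{0\}.
\]

\begin{lm}\label{upper}
$\delta_t(x)\le H_Z(t)+o(|t|)$ as $|t|\to\infty$, uniformly for $x\in Z$.
\end{lm}

\begin{proof}
Suppose not. By \eqref{cocycle} there are a unit vector $e$, a number
$\e>0$, points $x_j\in Z$ and integers $N_j\to\infty$ with
$\delta_{N_je}(x_j)\ge N_j(H_Z(e)+\e)$. A weak limit of the empirical
measures of $\f_e$ along these orbit segments is a $\f_e$-invariant
probability measure $\nu$ with $\int\delta_e\,d\nu\ge H_Z(e)+\e$. The set
of all measures on $Z$ with these properties is compact and convex. It is
preserved by the flow, because
$\delta_e\circ\f_t-\delta_e=\delta_t\circ\f_e-\delta_t$. By the
Markov--Kakutani theorem it contains a flow-invariant measure. This
contradicts the definition of $H_Z(e)$.
\end{proof}

A point $D$ of a compact convex plane set $P$ will be called \emph{round}
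if there is a closed disc $B\supset P$ with $P\cap\partial B=\{D\}$.
Round points are extreme, and the vertices of a polygon are round. The
next fact goes back to Straszewicz \cite{St}.

\begin{lm}\label{round}
$P$ is the closed convex hull of its round points.
\end{lm}

\begin{proof}
A point of $P$ at maximal distance from a given point is round. Let $Q$
be the closed convex hull of the round points. If $y\in P\setminus Q$,
there is a disc which contains $Q$ but not $y$. A point of $P$ at maximal
distance from its centre is then round and lies outside $Q$, which is
absurd.
\end{proof}

\subsection{Averaging along the flow}
Let $|\xi|^2=-i\omega(\xi,\bar\xi)$, and consider on $\tilde M$
\[
h=-i\Omega(\xi,\bar\xi)=e^r|\xi|^2,\qquad \Omega_t=\f_t^*\Omega .
\]
If locally $\Omega=\ddb\phi$, then
$\partial_t\partial_{\bar t}(\phi\circ\f_t)=h\circ\f_t$. Therefore
\begin{equation}\label{key}
\partial_t\partial_{\bar t}\,\Omega_t=\ddb(h\circ\f_t).
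\end{equation}
The form $e^{-r}\ddb e^r$ descends to $M$, so it is bounded above by
$C\omega$. Evaluating on $\xi$ gives
\begin{equation}\label{hlow}
\partial_t\partial_{\bar t}\,e^{\delta_t}\le
C\,e^{\delta_t}\,|\xi|^2\circ\f_t .
\end{equation}

Let $Z\subset M$ be an irreducible invariant analytic subset. Let
$\pi:Y\to Z$ be its canonical resolution \cite{BM}. The centres of the
blow-ups are invariant, so the flow lifts to the compact connected
manifold $Y$ and to its universal cover $\tilde Y$. We lift $\pi$ to a
map $\tilde Y\to\tilde M$ and keep the notations $r,h,\Omega$ for the
pull-backs.

\begin{pr}\label{eigen}
Let $D\ne0$ be a round point of $\hat K(Z)$. There is a plurisubharmonic
function $u\not\equiv-\infty$ on $\tilde Y$ such that $u\le r$, the
function $u-r$ descends to $Y$, and $u\circ\f_t=u+D(t)$ for all
$t\in\CC$.
\end{pr}

\begin{proof}
Let $B\supset\hat K(Z)$ be a disc, of centre $b$ and radius $\rho$, whose
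boundary meets $\hat K(Z)$ only at $D$. Then $D\in K(Z)$, $|b|<\rho$, and
$D=b+\rho t_0$ for a unit vector $t_0$. For $1<s\le2$ put
\[
q(t)=\rho\sqrt{1+|t|^2}+\langle b,t\rangle,\qquad G_s=e^{-sq}.
\]
We have $q\ge H_Z$ and $q(t)\ge(\rho-|b|)|t|$. At infinity $|\nabla q|$
is bounded away from zero and $\Delta q$ tends to zero. Since
$\Delta G_s=(s^2|\nabla q|^2-s\Delta q)G_s$, there is $R_0$ such that,
with constants independent of $s$,
\begin{equation}\label{lap}
\Delta G_s\ge cG_s\ \text{ for }|t|\ge R_0,\qquad
|\Delta G_s|\le C\ \text{ for }|t|\le R_0 .
\end{equation}
Let $dA$ be the area element of $\CC$. By Lemma \ref{upper}, the integral
\[
F_s(x)=\int_\CC G_s(t)\,e^{\delta_t(x)}\,|\xi|^2(\f_tx)\,dA(t)
\]
converges uniformly for $x\in Z$. We set $N_s=\max_ZF_s$ and, on
$\tilde Y$,
\[
\Psi_s=e^r\,F_s\circ\pi=\int_\CC G_s(t)\,h\circ\f_t\;dA(t).
\]

\smallskip
\emph{Step 1: $\ddb\Psi_s\ge-C_0\Omega$, with $C_0$ independent of $s$.}
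For $\e>0$ let $\chi_\e$ be a smooth convex function which vanishes on
$(-\infty,\e]$ and has slope $1$ on $[2\e,\infty)$. The function
$\chi_\e\circ G_s$ has compact support, and by \eqref{lap} it is
subharmonic on $|t|\ge R_0$. For small $\e$ it differs from $G_s$ by a
constant on $|t|\le R_0$. By \eqref{key} and the positivity of
$\Omega_t$, we have on $\tilde M$
\[
\begin{split}
\ddb\int_\CC\chi_\e(G_s)\,h\circ\f_t\,dA
&=\frac14\int_\CC\Delta(\chi_\e\circ G_s)\,\Omega_t\,dA\\
&\ge-C\int_{|t|\le R_0}\Omega_t\,dA\ \ge\ -C_0\Omega .
\end{split}
\]
The last inequality holds because the forms $e^{-r}\Omega_t$,
$|t|\le R_0$, descend to a bounded family on $M$. Now pull back to
$\tilde Y$ and let $\e\to0$.

\smallskip
\emph{Step 2: $N_s\to\infty$ as $s\to1$.}
We use \eqref{hlow} and integrate by parts twice. This is allowed on $Z$,
since the first two $t$-derivatives of $e^{\delta_t}$ are
$O(e^{\delta_t})$, and those of $G_s$ are $O(G_s)$. With \eqref{lap} we
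obtain
\[
F_s\ge c\int_\CC(\Delta G_s)\,e^{\delta_t}\,dA
\ge c'\int_{|t|\ge R_0}G_s\,e^{\delta_t}\,dA-C .
\]
Choose an invariant probability measure $\mu$ on $Z$ with $D_\mu=D$.
Integrate against $\mu$ and apply Jensen's inequality:
\[
N_s\ge c'\int_{|t|\ge R_0}e^{D(t)-sq(t)}\,dA-C .
\]
The function $q(t)-D(t)=\rho(\sqrt{1+|t|^2}-\langle t_0,t\rangle)$ is
bounded on a half-strip around the ray $\RR^+t_0$. Hence the last
integral tends to infinity as $s\to1$.

\smallskip
\emph{Step 3: passing to the limit.}
The functions $\psi_s=\Psi_s/N_s$ satisfy $0\le\psi_s\le e^r$ and
$\ddb\psi_s\ge-(C_0/N_s)\Omega$. Along a sequence $s\to1$ they converge
in $L^1_{\rm loc}$ to a plurisubharmonic function $\psi$. We have
$0\le\psi\le e^r$, and $e^{-r}\psi$ descends to $Y$. Each $\psi_s$ equals
$e^r$ at some point of a fixed compact subset of $\tilde Y$. By Hartogs'
lemma, $\psi\not\equiv0$.

\smallskip
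\emph{Step 4: $\psi\circ\f_a=e^{D(a)}\psi$ for every $a\in\CC$.}
We have
\[
\Psi_s\circ\f_a=\int_\CC e^{s(q(t)-q(t-a))}\,G_s(t)\,h\circ\f_t\,dA .
\]
The first factor is bounded uniformly in $s$ and $t$. Note that
$\nabla q(t)\to D$ when $|t|\to\infty$ and $t/|t|\to t_0$. So, given
$\e>0$, there is a region
\[
V=\bigl\{t:\ |t|>R,\ \bigl|t/|t|-t_0\bigr|<\eta\bigr\}
\]
on which this factor is within $\e$ of $e^{D(a)}$, for all $s$ close
to $1$.

For a unit vector $t\ne t_0$ we have $H_Z(t)<\rho+\langle b,t\rangle$,
since the point $b+\rho t$ of $\partial B$ is not in $K(Z)$. By
compactness and Lemma \ref{upper}, it follows that
$G_s(t)e^{\delta_t}\le Ce^{-c|t|}$ on $Z$ for $t\notin V$, uniformly in
$s$. Thus, for $s$ close to $1$,
\[
|\Psi_s\circ\f_a-e^{D(a)}\Psi_s|\le\e\Psi_s+C_\e e^r .
\]
Divide by $N_s$, let $s\to1$, and then let $\e\to0$. The identity follows
almost everywhere. It holds everywhere because both sides are
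plurisubharmonic.

\smallskip
\emph{Step 5: $u=\log\psi$ is plurisubharmonic.}
Write $D(t)=\operatorname{Re}(\lambda t)$ with $\lambda\ne0$. For every
local holomorphic function $\ell$ on $\tilde Y$, Step 4 gives
\[
|e^{\ell(y)}|\,\psi(y)=\psi\bigl(\f_{\ell(y)/\lambda}(y)\bigr).
\]
The right-hand side is plurisubharmonic, being the composition of $\psi$
with a holomorphic map. A non-negative function with this property for
all $\ell$ has plurisubharmonic logarithm. So $u$ has all the required
properties.
\end{proof}

\begin{re}
If the flow is conformal, as in \cite{KO}, then $\Omega_t=e^{D(t)}\Omega$
and $h\circ\f_t=e^{D(t)}h$ for a linear form $D$. No averaging is needed
then: for $D\neq0$, \eqref{key} says that a multiple of $h$ is a
potential of $\Omega$.
\end{re}

\subsection{Slow orbits}
For a linear form $D$ and $\e>0$ put
\[
S_\e(Z,D)=\Bigl\{x\in Z:\ \liminf_{|t|\to\infty}
\frac{\delta_t(x)-D(t)}{|t|}<-\e\Bigr\}.
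\]

\begin{pr}\label{slow}
Let $Z$ be an irreducible invariant analytic subset and let $D\ne0$ be a
round point of $\hat K(Z)$. Then $S_\e(Z,D)$ is contained in an invariant
analytic subset of $Z$ of smaller dimension.
\end{pr}

\begin{proof}
Let $u$ be given by Proposition \ref{eigen}. Fix a Hermitian metric on
$Y$ and lift it to $\tilde Y$. The function $r$ is Lipschitz on
$\tilde Y$, and there is $\Lambda>0$ such that $\f_t$ is
$e^{\Lambda|t|}$-Lipschitz for every $t$.

Let $y\in\tilde Y$ lie over $x\in S_\e(Z,D)$. There are arbitrarily large
$t$ with $\delta_t(x)\le D(t)-\e|t|$. For such $t$ and for
$d(y,y')\le e^{-\Lambda|t|}$,
\[
u(y')=u(\f_ty')-D(t)\le r(\f_ty)+C-D(t)\le r(y)+C-\e|t| .
\]
The Lelong number of $u$ at $y$ is the limit, as $\varrho\to0$, of
$(\sup_{B(y,\varrho)}u)/\log\varrho$. It is therefore at least
$\e/\Lambda$.

By Siu's theorem \cite{Siu}, the points where the Lelong number is at
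least $\e/\Lambda$ form a proper analytic subset of $\tilde Y$. The deck
group and the flow change $u$ by constants. So this subset descends to an
invariant analytic subset $E\subsetneq Y$. By the proper mapping theorem,
$\pi(E)$ has the required properties.
\end{proof}

\subsection*{Proof of Theorem A}
We prove (1) and (2) with $M$ replaced by an irreducible invariant
analytic subset $Z$, by induction on $\dim Z$. If $\hat K(Z)$ has at most
one non-zero round point, then it lies on a half-line by Lemma
\ref{round}, and we take $Z_1=Z$. This covers the case $\dim Z=0$.

Otherwise let $D_1\ne D_2$ be non-zero round points, and choose
$0<\e<|D_1-D_2|/2$. Let $\mu$ be an invariant probability measure on $Z$,
ergodic for the $\CC$-action. Then $|D_\mu-D_j|>\e$ for $j=1$ or $j=2$.
Choose a unit vector $e$ with $D_\mu(e)<D_j(e)-\e$. By Birkhoff's
theorem, $\delta_{se}/s$ converges almost everywhere as $s\to+\infty$.
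The limit is invariant under the whole flow by \eqref{cocycle}, so it
equals $D_\mu(e)$. Hence $\mu$ is carried by $S_\e(Z,D_j)$.

By Proposition \ref{slow} and ergodic decomposition, all invariant
measures on $Z$ are carried by one invariant analytic subset of smaller
dimension. Its finitely many irreducible components are invariant,
because $\CC$ is connected. The induction hypothesis applies to each of
them. This proves (1) and (2).

Every ergodic measure is carried by one of the $Z_j$. So $K(M)$ is the
convex hull of the finitely many segments $K(Z_j)$. \hfill$\Box$

\subsection*{Proof of Theorem B}
By Theorem A, $\hat K(M)$ is a polygon, so its vertices are round. The
first assertion is Proposition \ref{eigen} for $Z=Y=M$. By Proposition
\ref{slow}, the sets $S_{1/j}(M,D)$, for $j\ge1$ and $D$ a non-zero
vertex, are contained in a countable union of proper analytic subsets.
Let $x$ lie outside this union. If $H_M(t)>0$, then $H_M(t)=D(t)$ for
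some non-zero vertex $D$, and hence
$\liminf_{s\to+\infty}\delta_{st}(x)/s\ge H_M(t)$. Lemma \ref{upper}
gives the opposite bound. \hfill$\Box$

\section{Examples}

\subsection{Hopf manifolds}
Let $M_\Lambda$ be the quotient of $\CC^n-\{0\}$ by the diagonal map with
eigenvalues $\lambda_j$, where $0<|\lambda_j|<1$. The l.c.K. metric of
\cite[Theorem B]{KO} can be chosen so that this map decreases $r$ by $1$.
Put $\alpha_j=-\log|\lambda_j|$ and
\[
\xi=\sum_ja_jz_j\frac{\partial}{\partial z_j},\qquad
u_j=\frac{\log|z_j|}{\alpha_j},\qquad
D_j(t)=\frac{\operatorname{Re}(a_jt)}{\alpha_j}.
\]
Then $u_j\circ\f_t=u_j+D_j(t)$, and $r-\max_ju_j$ is bounded. So
$K(M_\Lambda)$ is the convex hull of $D_1,\dots,D_n$, and the $u_j$ serve
as the functions of Theorem B. In Theorem A one can take the images of
the coordinate subspaces obtained by grouping the indices with equal
$D_j$. In particular, every convex polygon is a drift set.

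\subsection{Flows without drift}
An l.c.K. Inoue surface of type $S^+$ is a quotient of
$\{\operatorname{Im}w>0\}\times\CC$, and one can take
$r=-\log\operatorname{Im}w$ (see \cite{OV}). The field
$\partial/\partial z$ descends to the surface and preserves $r$. So
$K(M)=\{0\}$, although the flow has no fixed point and $M$ is not
K\"ahler.

\subsection{A K\"ahler covering is not enough}
Let $f$ be an automorphism of positive entropy of a compact complex torus
$T$. Let $\ZZ^2$ act on $\CC\times T$ by $(z,x)\mapsto(z+1,f^{-1}x)$ and
$(z,x)\mapsto(z+i,x)$. The compact quotient is covered by the K\"ahler
manifold $\CC\times T$. Translation in $z$ defines a holomorphic flow on
it, whose time-one map acts on each fibre as $f$. So Theorem C fails when
the deck group is not required to act by homotheties.

\section{Entropy of holomorphic transformations}

\subsection{Volume growth}
In this subsection the time $s$ is real, and $v=\xi+\bar\xi$ is the
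generator of $\{\f_s\}_{s\in\RR}$. We write $d_\theta=d-\theta\wedge$ and
\[
\omega_s=e^{\delta_s}\f_s^*\omega .
\]
The lift of $\omega_s$ is $e^{-r}\Omega_s$. Hence $d_\theta\omega_s=0$,
and Cartan's formula gives
\begin{equation}\label{cartan}
\frac{d\omega_s}{ds}=d_\theta(\iota_v\omega_s).
\end{equation}
The next estimate needs only an upper bound for the drift.

\begin{pr}\label{vol}
Let $Z$ be an irreducible invariant analytic subset of dimension $m\ge1$.
Let $a\ge0$ satisfy $H_Z(1)\le a$. Then
\[
\int_Z\Bigl(\sum_{j=0}^Ne^{-aj}\omega_j\Bigr)^m\le e^{o(N)}
\qquad(N\to\infty).
\]
\end{pr}

\begin{proof}
Let $\sigma$ be the measure on $[0,N]$ obtained by multiplying by
$e^{-as}$ the sum of the Lebesgue measure and the counting measure of the
integers. Put $\Theta=\int\omega_s\,d\sigma(s)$. It is enough to bound
$\int_Z\Theta^m$. By \eqref{cartan},
\[
\Theta=A\omega+d_\theta\beta,\qquad A=\sigma([0,N]),\qquad
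\beta=\int_0^N\sigma([s,N])\,\iota_v\omega_s\,ds .
\]
Since $a\ge0$, we have $\sigma([s,N])\le(2N+1)e^{-as}$. In particular
$A\le2N+1$.

Denote by $|\cdot|_s$ the norm defined by $\omega_s$. The flow preserves
$v$, so $|v|_s^2\le Ce^{\delta_s}$. By Lemma \ref{upper},
$e^{-as}|v|_s^2\le e^{o(N)}$ on $Z$, uniformly for $0\le s\le N$. For a
tangent vector $w$ at a point of $Z$, the Cauchy--Schwarz inequality
gives
\[
|\beta(w)|^2\le(2N+1)^2\int_0^Ne^{-as}|v|_s^2\,ds
\int_0^Ne^{-as}|w|_s^2\,ds\le e^{o(N)}\,\Theta(w,Jw).
\]
Thus, at the points of $Z$,
\begin{equation}\label{bounds}
i\beta^{1,0}\wedge\beta^{0,1}\le B_N\Theta,\qquad
i\theta^{1,0}\wedge\theta^{0,1}\le C\omega,
\end{equation}
where $B_N=e^{o(N)}$.

Put $I_k=\int_Z\Theta^k\wedge\omega^{m-k}$. For $1\le k\le m$, let
$S=\Theta^{k-1}\wedge\omega^{m-k}$. This is a positive form with
$dS=(m-1)\,\theta\wedge S$, so
\[
d(\beta\wedge S)=d_\theta\beta\wedge S+m\,\theta\wedge\beta\wedge S .
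\]
Integration over $Z$ is a closed current. Therefore
\[
I_k=AI_{k-1}-m\int_Z\theta\wedge\beta\wedge S
\le AI_{k-1}+C\,(B_NI_{k-1}I_k)^{1/2},
\]
where we used \eqref{bounds} and the Cauchy--Schwarz inequality for $S$.
It follows that $I_k\le(2A+C^2B_N)I_{k-1}$. Since $I_0$ does not depend
on $N$, we obtain $I_m\le e^{o(N)}$.
\end{proof}

\subsection{Approximation by a flow}
An element of $\Aut^0(M)$ need not lie on a flow. However, its powers
stay at logarithmic distance from one. This rests on the familiar
exponential distortion in solvable groups (compare \cite{Os}).

\begin{lm}\label{track}
Let $G$ be a simply connected solvable complex Lie group, and let $U$ be
a compact symmetric neighbourhood of the identity. For every $\gamma\in
G$ there is $X\in\mathfrak g$ such that
\[
\gamma^N=k_N\exp(NX)\qquad(N\ge2),
\]
where $k_N$ is a product of $O(\log N)$ elements of $U$.
\end{lm}

\begin{proof}
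Let $\mathfrak c$ be a Cartan subalgebra, and write
$\mathfrak g=\mathfrak c\oplus\bigoplus_{\lambda\ne0}\mathfrak g_\lambda$
with generalized weight spaces $\mathfrak g_\lambda$. The subalgebra
$\mathfrak r$ generated by the $\mathfrak g_\lambda$ is an ideal. It is
nilpotent, since it lies in $[\mathfrak g,\mathfrak g]$. Put
$R=\exp\mathfrak r$.

We claim that, for $w\in\mathfrak r$, the element $\exp w$ is a product
of $O(\log(2+\|w\|))$ elements of $U$. Suppose first that
$w\in\mathfrak g_\lambda$. Choose $W\in\mathfrak c$ with
$\lambda(W)=-1$. Then
\[
\exp w=\exp(-sW)\,\exp\bigl(\Ad(\exp sW)w\bigr)\,\exp(sW),
\]
and the middle factor lies in $U$ for $s=C\log(2+\|w\|)$. In general,
work down the lower central series of $\mathfrak r$. Each graded piece is
spanned by iterated brackets of vectors in the $\mathfrak g_\lambda$.
Modulo the next term, the exponential of such a bracket is a group
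commutator. So $\exp w$ is a product of boundedly many exponentials of
such vectors, and their norms are polynomially bounded in $\|w\|$. The
claim follows.

The group $G/R$ is nilpotent, and its Lie algebra is a quotient of
$\mathfrak c$. Hence $\gamma=k\exp X$ with $k\in R$ and
$X\in\mathfrak c$. Let $\alpha$ denote conjugation by $\exp X$, both on
$R$ and on $\mathfrak r$. Write
$\mathfrak r=\mathfrak r_0\oplus\mathfrak r'$, where the subalgebra
$\mathfrak r_0$ is the sum of the generalized eigenspaces of $\alpha$ for
the eigenvalues of modulus one, and $\mathfrak r'$ is the sum of the
others.

The statement of the lemma is invariant under conjugation of $\gamma$.
Conjugation by $p\in R$ replaces $k$ by $p^{-1}k\,\alpha(p)$. Let $C^j$
be the terms of the lower central series of $\mathfrak r$, and suppose
that $k\in\exp\mathfrak r_0\cdot\exp C^j$. Then $k\equiv k_0\exp w$
modulo $\exp C^{j+1}$, with $k_0\in\exp\mathfrak r_0$ and
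$w\in C^j\cap\mathfrak r'$. Taking $p=\exp((1-\alpha)^{-1}w)$ moves $k$
into $\exp\mathfrak r_0\cdot\exp C^{j+1}$. So we may assume that
$k\in\exp\mathfrak r_0$.

Now $k_N=k\,\alpha(k)\cdots\alpha^{N-1}(k)$. The powers of $\alpha$ grow
polynomially on $\mathfrak r_0$. By the Campbell--Hausdorff formula,
$\|\log k_N\|$ grows polynomially as well, and the claim concludes the
proof.
\end{proof}

\subsection*{Proof of Theorem C}
Let $f\in\Aut^0(M)$. By the variational principle, it is enough to show
that $h_\mu(f)=0$ for every $f$-ergodic probability measure $\mu$.

\subsection{Choice of a flow and of a subvariety}
The group $\Aut^0(M)$ is a connected complex Lie group acting
holomorphically. The image of $f$ in its quotient by the radical lies in
a Borel subgroup. So $f$ is induced by an element $\gamma$ of a simply
connected solvable complex Lie group $G$ acting holomorphically on $M$.
The action of $G$ lifts to $\tilde M$. For $k\in G$, let $\delta^k$ be
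the function $r\circ k-r$ on $M$. Put
\[
a=\int\delta^\gamma\,d\mu .
\]
Replacing $f$ and $\gamma$ by their inverses changes the sign of $a$ and
preserves the entropy. So we may assume that $a\ge0$.

Let $X$ be given by Lemma \ref{track}, and consider the holomorphic flow
$\f_t=\exp(tX)$. The elements of $U$ have uniformly bounded derivatives,
and the functions $\delta^k$, $k\in U$, are uniformly bounded. Hence, for
$N\ge2$ and $0\le j\le N$,
\begin{equation}\label{compare}
|\delta^{\gamma^j}-\delta_j|\le C\log N,\qquad
(f^j)^*\omega\le N^C\f_j^*\omega .
\end{equation}
Since $\delta^{\gamma^j}=\sum_{l<j}\delta^\gamma\circ f^l$, Birkhoff's
theorem gives
\begin{equation}\label{birk}
\lim_{j\to\infty}\frac{\delta^{\gamma^j}}j
=\lim_{j\to\infty}\frac{\delta_j}j=a\qquad\mu\text{-almost everywhere.}
\end{equation}

Among the irreducible analytic subsets which are invariant under the flow
and have positive $\mu$-measure, choose one, $Z$, of least dimension $m$.
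If $m=0$, then $\mu$ has an atom and its entropy is zero. So assume that
$m\ge1$. We claim that
\begin{equation}\label{maxdrift}
H_Z(1)\le a .
\end{equation}
Otherwise, by Lemma \ref{round}, $\hat K(Z)$ has a round point $D$ with
$D(1)>a$. It is non-zero because $a\ge0$. By \eqref{birk}, almost every
point of $Z$ lies in $S_\e(Z,D)$ when $0<\e<D(1)-a$. By Proposition
\ref{slow}, an invariant analytic subset of smaller dimension then has
positive measure. So does one of its irreducible components, contrary to
the choice of $Z$. This proves \eqref{maxdrift}.

\subsection{Counting orbits}
Let $d_N(x,x')=\max_{0\le j\le N}d(f^jx,f^jx')$, and denote by
$B_N(x,\e)$ the balls for this distance. We use Katok's formula
\cite[Theorem 1.1]{Ka}. It states that, for any fixed $0<\kappa<1$,
\[
h_\mu(f)=\lim_{\e\to0}\limsup_{N\to\infty}\frac1N\log\mathcal N(N,\e),
\]
where $\mathcal N(N,\e)$ is the least number of balls $B_N(x,\e)$ whose
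union has measure at least $\kappa$. We take $\kappa=\mu(Z)/2$. For
$\eta>0$ put
\[
A_N=\{x\in Z:\ \delta^{\gamma^j}(x)\ge aj-\eta N\ \text{ for }\
0\le j\le N\}.
\]
By \eqref{birk}, $\mu(A_N)\ge\kappa$ for large $N$. Let $E_N$ be a
maximal subset of $A_N$ whose points are at mutual $d_N$-distance at
least $\e$. Then $\mathcal N(N,\e)\le\#E_N$, and the balls $B_N(x,\e/2)$,
$x\in E_N$, are disjoint.

We bound the volumes of these balls from below, following Gromov
\cite{Gr}. The graph
\[
\Gamma_N=\{(x,fx,\dots,f^Nx):x\in Z\}\subset M^{N+1}
\]
is an analytic set of pure dimension $m$. Every point of $M$ is the
centre of a coordinate ball of fixed radius on which $\omega$ is within a
factor $2$ of the Euclidean metric. On a product of $N+1$ such balls, the
product metric is again within a factor $2$ of the Euclidean one. By
Lelong's inequality, an $m$-dimensional analytic set through the centre
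of a Euclidean ball of radius $\varrho$ has volume at least
$\pi^m\varrho^{2m}/m!$ in this ball, whatever the ambient dimension.
Applying this to $\Gamma_N$, we find $c_\e>0$, independent of $N$ and of
$x\in Z$, such that
\begin{equation}\label{lelong}
\int_{Z\cap B_N(x,\e/2)}\Bigl(\sum_{j=0}^N(f^j)^*\omega\Bigr)^m\ge c_\e .
\end{equation}

Let $L$ be a Lipschitz constant of $\delta^\gamma$. If $x\in A_N$, then
$\delta^{\gamma^j}\ge aj-(\eta+L\e)N$ on $B_N(x,\e/2)$ for $0\le j\le N$.
By \eqref{compare}, on this ball
\[
(f^j)^*\omega\le N^Ce^{-\delta_j}\omega_j
\le N^{2C}e^{(\eta+L\e)N}\,e^{-aj}\omega_j .
\]
Now sum \eqref{lelong} over $x\in E_N$. By \eqref{maxdrift}, Proposition
\ref{vol} applies, and we obtain
\[
\begin{split}
c_\e\,\#E_N&\le N^{2mC}e^{m(\eta+L\e)N}
\int_Z\Bigl(\sum_{j=0}^Ne^{-aj}\omega_j\Bigr)^m\\
&\le e^{m(\eta+L\e)N+o(N)} .
\end{split}
\]
Katok's formula gives $h_\mu(f)\le m\eta$. Since $\eta>0$ is arbitrary,
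$h_\mu(f)=0$, and Theorem C is proved. \hfill$\Box$

\subsection*{Proof of Corollary C$_1$}
Suppose that the stabilizer of $x\in M$ is discrete and non-elementary.
It contains a Schottky group $\Gamma$ of rank two. The geodesic flow of
the hyperbolic $3$-manifold defined by $\Gamma$ has a compact
non-wandering set of positive entropy. The preimage $Q$ of this set in
$\SL_2(\CC)/\Gamma$ is compact, and the diagonal matrix
$\operatorname{diag}(e,e^{-1})$ acts on $Q$ with positive entropy.

The orbit map $\SL_2(\CC)/\Gamma\to M$ is an equivariant immersion. It is
therefore finite-to-one on $Q$, and so it does not decrease the entropy
\cite[Theorem 17]{Bo}. Thus the same matrix acts on $M$ with positive
entropy, contrary to Theorem C. \hfill$\Box$

\end{document}
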